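# The exact degree threshold for terminal-pairability in complete bipartite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for all sufficiently large $n$, every loopless multigraph on the vertex set of $K_{n,n}$ with maximum degree at most $\lceil n/3\rceil$ can be realized by edge-disjoint paths in $K_{n,n}$. This is best possible, and it improves the previous bound $(1-o(1))n/4$. It proves a conjecture of Gyárfás and Schelp for large $n$, even for non-bipartite demands, and disproves a conjecture of Girão and Mészáros. We also obtain larger bounds when few demands join the two classes, and we show that the threshold for $K_n$ is $(13/27+o(1))n$.

## 1. Introduction

A *demand graph* for a simple graph $G$ is a loopless multigraph $D$ on $V(G)$. Its edges are called *demands*. It is *realizable* in $G$ if there are pairwise edge-disjoint paths in $G$, one for each demand, joining the ends of that demand. The terminal-pairability problem, introduced by Csaba, Faudree, Gyárfás, Lehel and Schelp [3], asks which bounds on the maximum degree $\Delta(D)$ guarantee realizability.

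Let $A$ and $B$ be the classes of $K_{n,n}$. A demand is *crossing* if it joins $A$ to $B$. We write $\xi n^2$ for the number of crossing demands.

### Previous results

When all demands are crossing, Gyárfás and Schelp [6] proved that $\Delta(D)\le n/12$ suffices. They conjectured that $\lceil n/3\rceil$ suffices (see [1, Conjecture 1]).

Colucci, Erdős, Győri and Mezei obtained the bound $(1-o(1))n/4$, first for crossing demands [1] and then for arbitrary demands [2]. They also showed in [2] that $\Delta(D)\le(1-o(1))(\frac27-\frac37\xi)n$ suffices. To my knowledge these are the best previous bounds. Girão and Mészáros [4] conjectured that, for arbitrary demands, the threshold is below $(1/3-\varepsilon)n$ for some fixed $\varepsilon>0$.

For $K_n$, the threshold is at least $n/3-O(1)$, by Győri, Mezei and Mészáros [7], and at most $13n/27+O(1)$, by Girão and Mészáros [4].

### New results

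**Theorem 1.** *There is $n_0$ such that, for $n\ge n_0$, every demand graph $D$ with $\Delta(D)\le\lceil n/3\rceil$ is realizable in $K_{n,n}$. If all demands are crossing, paths of length at most $3$ suffice.*

The bound is exact, by the following known example [1, 2]. Take $\lceil n/3\rceil+1$ copies of a perfect matching of $K_{n,n}$. All but one of the demands in each parallel class need at least three edges, and $n(1+3\lceil n/3\rceil)>n^2$.

Some restriction on $n$ is necessary: in $K_{2,2}$, a demand inside $A$ and a demand inside $B$ cannot both be realized. We do not estimate $n_0$, and we do not settle the Gyárfás–Schelp conjecture for small $n$.

**Theorem 2.** *For every $\varepsilon>0$ and all sufficiently large $n$, a demand graph $D$ with $\xi n^2$ crossing demands is realizable in $K_{n,n}$ whenever*
$$\Delta(D)\le\Big(\min\Big\{\frac12-\frac\xi2,\ \frac{17}{36}-\frac\xi4\Big\}-\varepsilon\Big)n .$$

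The constant is best possible for $\xi=0$ and for $1/9\le\xi\le1/3$ (see Section 4.4).

**Theorem 3.** *For every $\varepsilon>0$ and all sufficiently large $n$, every demand graph $D$ with $\Delta(D)\le(13/27-\varepsilon)n$ is realizable in $K_n$.*

Thus the upper bound of Girão and Mészáros for $K_n$ is asymptotically sharp.

### Method and conventions

As in [1, 2], the proof of Theorem 1 first colours the demands with vertices of $A$ and sends each demand through its colour. Those papers finish by list edge-colouring, which wastes a constant fraction of the edges. We choose the first colouring so that the remaining task is an exact triangle decomposition, and then apply a theorem of Keevash. Similar encodings of factorization problems appear in [5, 10].

Theorems 2 and 3 use a rounding theorem of Kahn and Kayll instead. Since $\xi\le\Delta(D)/n$, Theorem 2 also gives an independent proof of the asymptotic bound $(1/3-o(1))n$.

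Throughout, $n$ is large. Asymptotic notation refers to $n\to\infty$ and is uniform in $D$ and in the vertices, colours and sets concerned. Every trail contains a path with the same ends, so it is enough to realize demands by edge-disjoint trails. The classical results on matchings that we use can be found in [11].

## 2. A triangle decomposition lemma

Let $|A|=|B|=n$. Call a triangle *good* if it has two vertices in $A$ and one in $B$.

**Theorem A** (Keevash [9, Theorem 7.8]; see also [10]). *There is an integer $s\ge2$ such that for every $\omega>0$ there is $c>0$ for which the following holds for large $n$. Let $\Gamma$ be a simple graph on $A\cup B$ with no edge inside $B$. Suppose that:*

- **(K1)** *Every vertex of $A$ has equally many neighbours in $A$ and in $B$, and every vertex of $B$ has even degree.*
- **(K2)** *The good triangles of $\Gamma$ can be given weights in $[\omega/n,\,1/(\omega n)]$ so that the triangles containing any given edge have total weight in $[1-c,1+c]$.*
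- **(K3)** *Every set of at most $s$ vertices has at least $\omega n$ common neighbours in $A$. Every set of at most $s$ vertices of $A$ has at least $\omega n$ common neighbours in $B$.*

*Then $E(\Gamma)$ can be partitioned into good triangles.*

This is Keevash's generalized partite decomposition theorem for a triangle with vertex partition $(\{1,2\},\{3\})$, taken in the complete partite complex on $(A,B)$. Condition (K1) is divisibility; summing it over $A$ gives the global condition $e(A,B)=2e(A)$. Condition (K2) is regularity. Condition (K3) gives extendability, with a smaller constant in place of $\omega$, by embedding one vertex at a time.

We fix this $s$ from now on. We need a variant of Theorem A that allows double edges.

**Lemma 4.** *Fix $\omega\in(0,1)$. Let $H$ be a loopless multigraph on $A$ with multiplicities $h(a,a')\le2$, and let $J\subseteq K_{n,n}$. Suppose that some pairs in $A\times B$ are designated as close, with each vertex in $o(n)$ close pairs. Suppose also that:*

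- **(a)** *$\deg_H(a)=\deg_J(a)$ for all $a\in A$, and $\deg_J(b)$ is even for all $b\in B$.*
- **(b)** *Any two vertices of $A$ have $(4/9+o(1))n$ common neighbours in $J$.*
- **(c)** *$\sum_{x\in N_J(b)}h(a,x)=(4/9+o(1))n$ whenever $(a,b)\in A\times B$ is not close.*
- **(d)** *$H\cup J$ satisfies (K3).*

*Then, for large $n$, the edges of $H\cup J$ can be partitioned into good triangles.*

**Proof.** We split $H\cup J$ into two simple graphs $\Gamma_j=H_j\cup J_j$, $j=1,2$. Each double edge gives one copy to each graph. Every other edge is assigned to one of the two independently and uniformly at random. Put $\omega_1=2^{-s-2}\omega$. By Chernoff's inequality and a union bound, some outcome has these properties:

1. In each $\Gamma_j$, any two vertices of $A$ have $(1/9+o(1))n$ common neighbours in $B$, and any non-close pair $(a,b)$ has $(1/9+o(1))n$ common neighbours in $A$.
2. Each $\Gamma_j$ satisfies (K3) with constant $2\omega_1$.
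3. $|\deg_{H_1}(a)-\deg_{J_1}(a)|\le n^{2/3}$ for all $a\in A$.
4. For distinct $b,b'\in B$, at least $\omega n/5$ vertices $a$ have $ab\in J_1$ and $ab'\in J_2$.

We first correct the degrees in $A$. For each $a\in A$ in turn, move at most $n^{2/3}$ edges at $a$ between $J_1$ and $J_2$ so that $\deg_{J_1}(a)=\deg_{H_1}(a)$. Avoid vertices of $B$ that already meet at least $n^{5/6}$ moved edges. There are at most $n^{5/6}$ such vertices, so property 2 makes this possible.

Now $e(J_1)=2e(H_1)$, so an even number of vertices of $B$ have odd degree in $J_1$. Pair them up. For each pair $b,b'$, choose a vertex $a$ with $ab\in J_1$ and $ab'\in J_2$ that has been chosen fewer than $\sqrt n$ times. Such a vertex exists by property 4. Exchange $ab$ and $ab'$ between $J_1$ and $J_2$. This corrects both parities and preserves the degrees at $a$.

By (a), both graphs now satisfy (K1). Only $o(n)$ edges have moved at each vertex. Hence property 1 still holds, and (K3) holds with constant $\omega_1$.

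It remains to check (K2) for each $\Gamma_j$. Let $\tau(f)$ be the number of good triangles containing the edge $f$. Then $\omega_1n\le\tau(f)\le n$, and $\tau(f)=(1/9+o(1))n$ unless $f$ is a close pair. Give a good triangle weight $1/\tau(f)$ if it contains exactly one close edge $f$, and weight $9/n$ otherwise.

All weights lie in $[1/n,1/(\omega_1n)]$. Any edge $f$ lies in only $o(n)$ good triangles that contain a close edge other than $f$. So the total weight on every edge is $1+o(1)$, and Theorem A decomposes both $\Gamma_1$ and $\Gamma_2$. ∎

## 3. Proof of Theorem 1

Put
$$k=\lceil n/3\rceil,\qquad r=k-1,\qquad \rho=n-k-2r\in\{0,1,2\}.$$

### Step 1: Making $D$ regular

We may assume that $D$ is $k$-regular. If all demands are crossing, this is achieved by adding crossing demands.

In general, add demands between distinct vertices of degree less than $k$ until at most one such vertex $v$ remains. Its deficiency $k-\deg_D(v)$ is even. While the deficiency is positive, there is a demand $uw$ not containing $v$, and we replace it by $uv$ and $vw$. A realization of the resulting graph gives a realization of the original one.

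### Step 2: Routing $n$ demands cheaply

Let $m=e(D[A])$, so there are $kn-2m$ crossing demands. By Kőnig's edge-colouring theorem, they contain a matching $M$ with
$$\ell:=n-|M|\le 2m/k.$$
The graph $D[A]$ can be partitioned greedily into $2k$ matchings. The four largest together have at least $2m/k$ edges. Choose $\ell$ of these edges, and let $F$ consist of them together with $M$. Then $|F|=n$ and $\Delta(F)\le5$.

Route each demand of $M$ by a single edge. Route the other $\ell$ demands of $F$ by paths of length two, one through each vertex of $B$ not covered by $M$. These $n$ paths are edge-disjoint, because they use different vertices of $B$.

By Hall's theorem, the rest of $K_{n,n}$ contains $\rho$ edge-disjoint perfect matchings. These will remain unused. Let $W$ be the union of these matchings and the $n$ paths. Then $\Delta(W)\le7$, and for $a\in A$ and $b\in B$,
$$\deg_W(a)=\deg_F(a)+\rho,\qquad \deg_W(b)\equiv\deg_F(b)+\rho\pmod 2. \tag{1}$$

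It remains to realize $D'=D-F$ in $K_{n,n}-W$. Note that $e(D')=rn$.

We will colour $E(D')$, using the vertices of $A$ as colours. Call a colour $x$ *forbidden* at a vertex $v$ if $x=v$ or $xv\in W$. At most $7$ colours are forbidden at any vertex, and each colour is forbidden at no more than $8$ vertices.

### Step 3: A random colouring with local dependence

Let $d$ be the largest even integer with $\Lambda:=(2d)^{2d}\le\log n$, so $d\to\infty$. Put $q=\lfloor n/(3d)\rfloor$, and partition $A$ into *palettes* $A_1,\dots,A_q$, each of size $3d$ or $3d+1$.

Let $D^+=D$ if $k$ is even. Otherwise obtain $D^+$ from $D$ by adding a perfect matching of new edges. By Petersen's 2-factor theorem, $D^+$ contains edge-disjoint $d$-regular spanning subgraphs $D_1,\dots,D_q$. Their union omits at most $d+2$ edges at each vertex.

Colour each $D_i$ from its palette $A_i$, independently for different $i$, as follows. Fix a partition of $E(D_i)$ into $2d$ matchings and process them in order. Each edge $e$ takes a uniformly random colour from those colours of $A_i$ not yet used on adjacent edges. It has more than $d$ choices, and it makes its choice using its own independent random variable $U_e$.

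The resulting colouring is proper. Let $X(v,x)=1$ if colour $x$ appears at vertex $v$, and $X(v,x)=0$ otherwise. We use three facts.

*Symmetry.* The distribution is invariant under permutations of each palette. Hence each edge of $D_i$ has a uniformly random colour in $A_i$, and the colours of $A_i$ at a given vertex form a uniformly random $d$-subset of $A_i$.

*Avoidance.* Given the earlier choices, an edge takes a specified colour with probability at most $1/d$. So a specified colour is absent at all vertices of a set $T$ with probability at least $(1-1/d)^{d|T|}\ge4^{-|T|}$.

*Locality.* Say that $U_f$ *affects* $e$ if $e$ and $f$ lie in the same $D_i$, at distance less than $2d$ in its line graph. The colour of $e$ is determined by the variables affecting it. Each edge is affected by at most $\Lambda$ variables, and each variable affects at most $\Lambda$ edges.

Call vertices $u,v$ *linked in $D_i$* if some variable affects both an edge of $D_i$ at $u$ and an edge of $D_i$ at $v$. In each $D_i$, a vertex is linked to at most $2d\Lambda^2$ vertices. Call $(a,b)\in A\times B$ *close* if $a$ and $b$ are linked in more than $\sqrt n$ of the graphs $D_i$. This relation is not random, and each vertex lies in at most $2d\Lambda^2q/\sqrt n=o(n)$ close pairs.

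Finally, call a coloured edge *bad* if it is not in $D'$ or if its colour is forbidden at one of its ends.

**Claim.** *Some outcome has all of the following properties.*

- **(P1)** Each colour is used on $n/3+o(n)$ edges, of which $o(n)$ are bad. Each vertex meets $o(n)$ bad edges.
- **(P2)** For distinct colours $x,y$, at least $n/100$ edges have colour $x$ and have $y$ absent at both ends.
- **(P3)** For $S\subseteq A$ with $|S|\le s$, the number of $b\in B$ with $X(b,a)=0$ for all $a\in S$ is $((2/3)^{|S|}+o(1))n$.
- **(P4)** If $(a,b)\in A\times B$ is not close, then
$$\sum_{x\in A\setminus\{a\}}\big(X(a,x)+X(x,a)\big)\big(1-X(b,x)\big)=(4/9+o(1))n.$$
- **(P5)** For $S\subseteq A\cup B$ with $|S|\le s$, at least $(4^{-s}-o(1))n$ vertices $x\in A\setminus S$ satisfy $X(x,a)=1$ for all $a\in S\cap A$ and $X(b,x)=0$ for all $b\in S\cap B$.

**Proof.** Each count in the claim is a sum of at most $dn$ terms with values in $[0,2]$. (For edges of a specified colour, we sum only over the relevant $D_i$.) Each term depends on the colours of $O(d)$ edges, and each edge is relevant to $O(d)$ terms.

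By locality, the count is a function of $O(d^2\Lambda n)$ independent variables, each of which can change it by $O(d\Lambda)$. By McDiarmid's bounded differences inequality, it deviates from its mean by more than $n^{2/3}$ with probability at most $\exp(-n^{1/3-o(1)})$. There are polynomially many counts, so it suffices to estimate their means.

For (P1), a colour in $A_i$ is used on $dn/|A_i|=n/3+O(n/d)$ edges in expectation. At most $2n$ edges of $D^+$ lie outside $D'$, and at most $6$ of them meet any vertex. So the expected number of bad edges of a given colour is at most $2n/(3d)+8$. The expected number at a given vertex is at most $6+14(k+1)/(3d)$. Both are $o(n)$.

For (P2), let $x\in A_i$ and $e\in E(D_i)$, and condition on $e$ having colour $x$. If $y\notin A_i$, then $y$ is absent at both ends of $e$ with probability at least $1/16$, by independence and avoidance. If $y\in A_i$, this probability is at least $1-\frac{2d-2}{3d-1}\ge\frac13$, by symmetry. So the mean is at least $dn/(16(3d+1))\ge n/64$.

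For (P3), symmetry and the independence of the palettes show that each $b$ is counted with probability $(2/3)^{|S|}+O(1/d)$.

For (P4), consider $x\in A_i$, where $a\notin A_i$ and $a,b$ are not linked in $D_i$. This excludes at most $(3d+1)(\sqrt n+1)=o(n)$ values of $x$. The variable $X(b,x)$ is independent of $X(a,x)$, since $a,b$ are not linked in $D_i$. It is also independent of $X(x,a)$, since $a$ and $x$ lie in different palettes. So the term has mean $2\cdot\frac13\cdot\frac23+O(1/d)$.

For (P5), consider $x$ whose palette is disjoint from $S$. This excludes $O(d)$ values. The condition on $S\cap A$ has probability $3^{-|S\cap A|}+O(1/d)$. The condition on $S\cap B$ has probability at least $4^{-|S\cap B|}$. They concern different palettes, so they are independent. ∎

### Step 4: Making the colouring exact

Fix an outcome as in the claim. We turn it into a proper colouring $\psi:E(D')\to A$ such that:

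- **(i)** no edge has a colour that is forbidden at one of its ends;
- **(ii)** every colour is used exactly $r$ times;
- **(iii)** the matrix $X$ changes in only $o(n)$ entries of each row and each column.

First remove the colours from all bad edges. Choose $\eta=o(1)$ such that each vertex now meets at most $\eta n$ uncoloured edges of $D'$. There are at most $\eta n^2$ such edges in total.

Colour these edges one at a time. For each, use a colour that is neither present nor forbidden at either end, and that has been used fewer than $10\eta n$ times in this phase. At most $2k+14+n/10<n$ colours are excluded, so this is possible.

We now have a proper colouring of $D'$ satisfying (i). After increasing $\eta=o(1)$ if necessary, every colour class has size within $\eta n$ of $r$. The average size is exactly $r$.

While (ii) fails, take a colour $x$ used more than $r$ times and a colour $y$ used fewer than $r$ times, and recolour one edge from $x$ to $y$. Each colour takes part in at most $\eta n$ such transfers, so there are at most $\eta n^2$ in total. Call a vertex *busy* once it has been an end of at least $\sqrt\eta\,n$ transferred edges. At most $2\sqrt\eta\,n$ vertices are ever busy.

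To choose the edge for a transfer, start with the matching of at least $n/100$ edges given by (P2). Only $o(n)$ of its edges were bad or have since been recoloured. Only $o(n)$ vertices are busy, or have acquired $y$ since Step 3, or have $y$ forbidden. Each such vertex excludes at most one edge of the matching. We recolour any remaining edge. This preserves (i) and keeps the colouring proper.

The process ends with (ii). Every vertex and every colour has been involved in $o(n)$ changes, which gives (iii).

From now on, $X$ refers to $\psi$. Each count in (P3)–(P5) involves only boundedly many rows and columns of $X$. So by (iii), these three properties still hold.

### Step 5: Constructing the paths

For each demand $e\in E(D')$ and each end $v$ of $e$, form an edge $v\psi(e)$. Put it in a multigraph $H$ if $v\in A$, and in a graph $L$ if $v\in B$.

Since $\psi$ is proper and satisfies (i), $L$ is a simple subgraph of $K_{n,n}-W$. For the same reason, $H$ is a loopless multigraph on $A$ with multiplicities
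$$h(a,x)=X(a,x)+X(x,a)\le2.$$
Let $J=K_{n,n}-W-L$. We check the hypotheses of Lemma 4.

Let $a\in A$. By (ii), colour $a$ appears at exactly $2r$ vertices, of which $\deg_L(a)$ lie in $B$. Using (1) and $k+2r=n-\rho$, we get
$$\deg_H(a)=\big(k-\deg_F(a)\big)+\big(2r-\deg_L(a)\big)=n-\deg_W(a)-\deg_L(a)=\deg_J(a).$$
For $b\in B$, (1) gives
$$\deg_J(b)=n-\deg_W(b)-\big(k-\deg_F(b)\big)\equiv n-\rho-k=2r\equiv0\pmod2.$$
This proves (a).

Apart from the at most $7$ edges of $W$ at each vertex, $xb$ is an edge of $J$ exactly when $X(b,x)=0$. So (b) follows from (P3), and (c) follows from (P4). Condition (d), with $\omega=4^{-s}/2$, follows from (P3) and (P5).

By Lemma 4, $H\cup J$ decomposes into good triangles. Replace each edge $ax$ of $H$ by the path $abx$ formed by the other two edges of its triangle. These paths lie in $J$ and are edge-disjoint.

Each end of each demand $e\in E(D')$ is now joined to $\psi(e)$, either by its own edge of $L$ or by its own path of length two in $J$. Concatenating the two pieces for each demand realizes $D'$ in $K_{n,n}-W$. Every crossing demand of $D'$ uses three edges. Together with Step 2, this proves Theorem 1. ∎

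## 4. Proofs of Theorems 2 and 3

We route each demand along a random short path and then round this fractional solution. Parallel demands create large codegrees, so the usual hypergraph matching theorems do not apply directly. The theorem of Kahn and Kayll permits large codegrees if they satisfy a matching polytope condition.

### 4.1 The matching polytope condition

For a finite set $Y$, let $\mathrm{MP}(Y)$ be the convex hull of the incidence vectors of matchings in the complete graph on $Y$. By Edmonds' theorem, a nonnegative weighting of pairs lies in $\mathrm{MP}(Y)$ exactly when the weight at each point is at most $1$ and the weight inside each odd set $S$ is at most $(|S|-1)/2$.

For a nonnegative weighting $t$ of the edges of a hypergraph, write $\bar t(S)=\sum_{T\supseteq S}t(T)$. We use the following special case of the main theorem of [8].

**Theorem B** (Kahn and Kayll [8]). *For every integer $p\ge2$ and all $\varepsilon,\eta>0$, there are $\alpha>0$ and an integer $C$ with the following property. Let $t$ be a nonnegative edge weighting of a $p$-uniform hypergraph on $N$ points. Suppose that:*

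- *$\bar t(\{u\})=1$ for every point $u$;*
- *$\bar t(S)\le\alpha$ for every set $S$ of three points;*
- *for every set $Y$ of at most $C$ points, the restriction of $\bar t$ to the pairs in $Y$ lies in $(1-\varepsilon)\mathrm{MP}(Y)$.*

*Then the points can be covered by at most $(1+\eta)N/p$ edges.*

The next lemma is the source of the constants in Theorems 2 and 3.

**Lemma 5.** *Let $G$ be a simple graph. Let $y$ be a nonnegative weighting of the pairs of its vertices with $\sum_v y(uv)\le1$ for every $u$. Define a weighting of the pairs of edges of $G$ by $w(\{uz,vz\})=\frac49y(uv)$, with $w=0$ on pairs of disjoint edges. Then $w\in\mathrm{MP}(E(G))$.*

**Proof.** The total weight at an edge of $G$ is at most $8/9$. So let $S$ be a subgraph of $G$ with an odd number $m$ of edges. We must show that
$$f:=\sum_{\{u,v\}}y(uv)\,|N_S(u)\cap N_S(v)|\le\tfrac98(m-1).$$
We always have
$$f\le\sum_{\{u,v\}}y(uv)\,\frac{\deg_S(u)+\deg_S(v)}2\le m. \tag{2}$$
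This settles $m\ge9$. If $m=1$, then $f=0$.

Let $m=3$. If $S$ is a star or a triangle, then $f$ is the sum of $y$ over the three pairs of a triple, so $f\le3/2$. Otherwise $S$ has at most two paths of length two, so $f\le2$.

Let $m\in\{5,7\}$. Since $f$ is linear in $y$, we may assume that $y$ is an extreme point of the fractional matching polytope. Such points are half-integral, so $2f$ is an integer.

Suppose that $f=m$. Equality in (2) forces every non-isolated vertex of $S$ to have the same neighbourhood as some other vertex. Group the non-isolated vertices by their neighbourhoods. Each class is independent and has at least two vertices, and any two classes are joined completely or not at all. Since $m$ is odd, two classes of odd size are joined. This gives $m\ge9$, a contradiction. Hence $f\le m-\frac12\le\frac98(m-1)$. ∎

### 4.2 Rounding a random routing

Let $G$ be $K_n$ or $K_{n,n}$, let $D$ be a demand graph, and let $\theta\in[0,1]$. Give each demand $e$ a random path $P_e$. Its length is chosen as follows:

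- In $K_n$, the length is $2$ with probability $\theta$, and $3$ otherwise.
- In $K_{n,n}$, a crossing demand gets length $3$. Any other demand gets length $2$ with probability $\theta$, and $4$ otherwise.

Given the length, $P_e$ is uniform among the paths of that length joining the ends of $e$. The *load* of an edge of $G$ is the expected number of paths containing it.

**Proposition 6.** *Fix $0<\varepsilon<1/100$ and let $n$ be large. Suppose that $\Delta(D)\le n/2$, that $\theta\Delta(D)\le(1-\varepsilon)\frac49n$, and that every load is at most $1-\varepsilon$. Then $D$ is realizable in $G$.*

**Proof.**

*Reserving edges.* Put $\gamma=\varepsilon/100$. Choosing edges independently with probability $\gamma$, we find a spanning subgraph $R\subseteq G$ with all degrees between $\gamma n/2$ and $2\gamma n$. We may also require that any two vertices (in the same class, if $G=K_{n,n}$) have at least $\gamma^2n/2$ common neighbours in $R$.

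Then $R$ realizes any demand graph of maximum degree at most $\beta n$, where $\beta=o(1)$. To see this, route the demands greedily by paths of length two or three. Stop using a vertex as an inner vertex once it has been used in that way at least $\sqrt\beta\,n$ times. At all times, $o(n)$ vertices are excluded and $o(n)$ edges are used at each vertex. So a suitable common neighbour is always available. For a crossing demand, first take one edge from an end and then use a common neighbour.

Now condition each $P_e$ on avoiding $R$. Each of its at most four edges lies in $R$ with probability at most $3\gamma$. So the conditioning multiplies probabilities by at most $(1-12\gamma)^{-1}\le1+\varepsilon/2$. All loads are now at most $1-\varepsilon/2$.

*The hypergraph.* The expected number of paths having $z$ as an inner vertex is at most
$$c(z):=\Big\lceil\tfrac12\big((1-\varepsilon/2)n-\deg_D(z)\big)\Big\rceil ,$$
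and $c(z)\ge n/5$. Give each vertex $z$ its own set of $c(z)$ *tokens*. Let $U$ consist of the demands, the edges of $G-R$, and all tokens. Then $|U|=\Theta(n^2)$.

For each demand $e$, form a random set $T_e\subseteq U$. It consists of $e$, the edges of $P_e$, and one independently and uniformly chosen token of each inner vertex of $P_e$. Thus $|T_e|\le8$. Take all possible values $T$ of the sets $T_e$ as hyperedges, with weights $t(T)=\Pr(T_e=T)$. Then $\bar t$ equals $1$ on each demand and is at most $1$ on every other point.

A pair of points containing a demand or a token has $\bar t=O(1/n)$.

Next consider two edges of $G$ lying on a path of length three or four. Fixing their positions and directions prescribes at least three vertices of the path, at least two of them inner. If an end of the path is prescribed, at most $n$ demands contribute, each with probability $O(n^{-2})$. Otherwise at most $n^2$ demands contribute, each with probability $O(n^{-3})$. So these longer paths contribute $O(1/n)$ to each pair of edges. In particular, $\bar t=O(1/n)$ on every triple of points.

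Let $\mu(uv)$ be the multiplicity of $uv$ in $D$. Paths of length two contribute at most $(1+\varepsilon/2)\theta\mu(uv)/(n-2)$ to the pair $\{uz,vz\}$. Apply Lemma 5 with
$$y(uv)=\frac{\theta\mu(uv)}{(1-\varepsilon)\frac49n},$$
and extend the resulting $w$ by zero to all other pairs. On every pair of points we then have
$$\bar t\le(1-\varepsilon/2)\,w+O(1/n). \tag{3}$$

*Padding.* Add singleton hyperedges to bring $\bar t$ up to $1$ at every point of $U$. No demand needs a singleton.

Now add a set $Q$ of $8|U|$ dummy points. Replace each hyperedge $T$ by all its $8$-element supersets in $T\cup Q$, sharing its weight equally among them. The total weight is at most $|U|$, so each dummy point has $\bar t\le7/8$. Bring this up to $1$ by giving equal weights to the $8$-subsets of $Q$.

Weights of pairs and triples inside $U$ are unchanged. By symmetry, a pair containing a dummy point has $\bar t\le7/(|Q|-1)$. So (3) and the bound on triples still hold. By (3) and Lemma 5, the pair weights on any set $Y$ of bounded size lie in $(1-\varepsilon/4)\mathrm{MP}(Y)$ for large $n$.

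*Routing almost all demands.* By Theorem B, the $N=9|U|$ points can be covered by $(1+o(1))N/8$ hyperedges. Their sizes sum to $N+o(N)$, so only $o(N)$ of them meet another one. Delete those. The remaining hyperedges are disjoint and cover all but $o(n^2)$ points.

We have therefore routed all but $o(n^2)$ demands by edge-disjoint paths in $G-R$. Because of the tokens, each vertex $z$ is an inner vertex of at most $c(z)$ of these paths.

*Routing the rest.* Let $D^*$ be the graph of unrouted demands, with $e(D^*)\le\eta n^2$ and $\eta=o(1)$. Let $Z$ be the set of vertices of degree more than $\sqrt\eta\,n$ in $D^*$, so $|Z|\le2\sqrt\eta\,n$. The number of unused edges of $G-R$ at a vertex $z$ is at least
$$n-1-2\gamma n-\big(\deg_D(z)-\deg_{D^*}(z)\big)-2c(z)\ \ge\ \deg_{D^*}(z)+(\varepsilon/2-2\gamma)n-3 .$$
This exceeds $\deg_{D^*}(z)+|Z|$.

So for each $z\in Z$, we can give every unrouted demand at $z$ its own unused edge $zz'$ of $G-R$ with $z'\notin Z$. Move that end of the demand from $z$ to $z'$. Each vertex outside $Z$ receives at most $|Z|$ ends. Demands that become loops are already joined by their chosen edges. The others form a demand graph of maximum degree $o(n)$, which we realize in $R$. ∎

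### 4.3 Computing the loads

We may assume that $\varepsilon<1/100$ and that $\Delta(D)=\delta n$ with $\delta>0$. In both host graphs, the paths that use $uv$ as their first or last edge contribute at most
$$\frac{\deg_D(u)+\deg_D(v)}{n-2}\le2\delta+O(1/n)$$
to the load of $uv$.

**Proof of Theorem 3.** There are at most $\delta n^2/2$ demands. Each uses a given edge as a middle edge with probability at most $2(1-\theta)/((n-2)(n-3))$. So every load is at most $(3-\theta)\delta+O(1/n)$.

Take $\theta=12/13$. Then $(3-\theta)\delta=\frac{27}{13}\delta$ and $\theta\delta=\frac49\cdot\frac{27}{13}\delta$. Since $\frac{27}{13}\delta\le1-2\varepsilon$, Proposition 6 applies. ∎

**Proof of Theorem 2.** The middle edges of crossing demands contribute at most $\xi+O(1/n)$ to each load. There are at most $\delta n^2$ other demands. The two middle edges of their paths of length four contribute at most $2(1-\theta)\delta+O(1/n)$.

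Choose $\theta$ so that $\theta\delta=\min\{\delta,\,4/9-\varepsilon\}$. Up to an error $O(1/n)$, every load is then at most
$$2\delta+\xi+2(1-\theta)\delta=\max\Big\{2\delta+\xi,\ 4\delta+\xi-\frac89+2\varepsilon\Big\}\le1-2\varepsilon .$$
Proposition 6 applies. ∎

### 4.4 Sharpness of Theorem 2

For $1/9\le\xi\le1/3$, the minimum in Theorem 2 equals $(1-\xi)/2$. Let $\delta>(1-\xi)/2$. Take $\lfloor\xi n\rfloor$ copies of a perfect matching between $A$ and $B$, and $\lfloor(\delta-\xi)n\rfloor$ copies of a maximum matching inside each class. The maximum degree is at most $\delta n$. A realization needs at least $(3\xi+2(\delta-\xi)-o(1))n^2>n^2$ edges, so none exists.

For $\xi=0$, we adapt the construction of Girão and Mészáros [4]. Place $\lfloor n/3\rfloor$ disjoint triangles in each class, with every edge of multiplicity $\lfloor\delta n/2\rfloor$. There are $(\delta-o(1))n^2$ demands.

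The nine edges between a triangle in $A$ and a triangle in $B$ contain at most four edge-disjoint paths of length two. So at most $\frac49n^2+O(n)$ demands receive paths of length two, and all the others need at least four edges. Realizability therefore requires $4\delta-\frac89\le1+o(1)$, that is, $\delta\le\frac{17}{36}+o(1)$.
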